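\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[A variational proof of the $L_2$ error estimate]{Homogenization of the elliptic
Dirichlet problem: a short variational proof of the operator error estimate in $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

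\begin{abstract}
Let $\cA_{D,\eps}$ be a selfadjoint matrix elliptic second order operator with bounded
measurable $\eps$-periodic coefficients in a bounded $C^2$ domain, with the Dirichlet
condition, and let $\cA_D^0$ be the effective operator. We give a short proof of Suslina's
estimate $\|\cA_{D,\eps}^{-1}-(\cA_D^0)^{-1}\|_{L_2\to L_2}\le C\eps$. The quadratic form
of the difference is bounded from above and from below by expanding two nonnegative squares.
The proof needs no error estimate in $H^1$ or in $\R^d$, no flux corrector, no boundary
layer problem, and no adjoint problem.
\end{abstract}

\maketitle

\section*{Introduction}

This note belongs to the quantitative theory of periodic homogenization; see [ZhKO] and [Sh]
for the background. Its purpose is to simplify the proof of a known theorem.

\head{0.1. Operator error estimates.}
Consider $\cA_\eps=b(\D)^*g(\x/\eps)b(\D)$, where $g$ is a periodic positive definite matrix
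and $b(\D)$ is a first order operator with constant coefficients. Birman and Suslina [BSu]
showed by a spectral method that the resolvent of $\cA_\eps$ in $L_2(\R^d)$ differs in norm
by $O(\eps)$ from that of the effective operator. Zhikov and Pastukhova [ZhPas] obtained
such estimates by Steklov smoothing of the first order approximation.

In a bounded domain $\cO$, the boundary layer reduces the accuracy of this approximation in
$H^1$ to $O(\eps^{1/2})$; see [ZhPas], [PSu]. Nevertheless, for the Dirichlet problem,
$$
\|\cA_{D,\eps}^{-1}-(\cA_D^0)^{-1}\|_{L_2(\cO)\to L_2(\cO)}\le C\eps .
\eqno(0.1)
$$
This is due to Griso [Gr] for scalar equations and to Suslina [Su] for the systems considered
here. For H\"older continuous coefficients, see also Kenig, Lin, and Shen [KLS].

\head{0.2. Earlier proofs.}
The proofs of (0.1) for measurable coefficients that we know have two stages. First the
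$H^1$ error estimate of order $\eps^{1/2}$ is established. Then a duality argument supplies
a second factor $\eps^{1/2}$. In [Su] the first stage is taken from [PSu], which rests on
the estimates in $\R^d$, and the second is applied to the solution of a boundary layer
problem. Shen and Zhuge [ShZ] removed the dependence on the results in $\R^d$; their proof,
also presented in [Sh, Chapter 2], is the simplest one known to us. It constructs flux
correctors, proves a residual bound that keeps track of the boundary strip, deduces the $H^1$
estimate, and finally tests the residual against the two-scale expansion of an adjoint
solution. Senik [Se] treats locally periodic operators in $L_p$ by an operator identity with
interior and boundary parts, again using the adjoint problem.

\head{0.3. The method.}
We dispense with both stages. The operator in (0.1) is selfadjoint, so it suffices to compare
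two numbers, the energies
$$
E_\eps=(\F,\cA_{D,\eps}^{-1}\F),\qquad E_0=(\F,(\cA_D^0)^{-1}\F),\qquad \|\F\|_{L_2}=1 .
$$
One trial field gives $E_\eps\le E_0+C\eps$, and one trial function gives
$E_\eps\ge E_0-C\eps$. The boundary strip causes no loss: its \emph{energy} is $O(\eps)$,
and we never take the square root of it. The $H^1$ estimate comes out as a by-product.

Apart from elementary properties of Sobolev spaces, the only result used without proof is the
$H^2$ regularity for systems with constant coefficients.

\head{0.4. Sources of the ideas.}
Bounding an energy from both sides by a trial function and a trial flux is classical; see
Prager and Synge [PrSy]. In homogenization it is used to bound effective matrices [ZhKO] and
to obtain a posteriori estimates in the energy norm [RSS]. Comparison of energies also
underlies the quantitative stochastic theory of Armstrong and Smart [ASm]. The smoothed first
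order approximation and Lemma 2.1 go back to Zhikov and Pastukhova [ZhPas]; see also
[Pas, Lemmas 4.1, 4.2]. The computation in Step~1 of \S3, which avoids flux correctors, is
essentially the one made for $\R^d$ in [Pas, \S5.1]. Lemma 2.2 and the boundary cut-off are
standard. Our contribution is the observation that these tools give (0.1) directly through
two-sided energy bounds. We have not found this argument in the literature.

\head{0.5. The plan of the paper.}
The theorem is stated in \S1. In \S2 we collect the facts about the cell problem and prove
two elementary lemmas. The theorem is proved in \S3.

\head{0.6. Notation.}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of vectors,
and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L_2(\cO)$. Target spaces are usually
omitted. As usual, $D_l=-i\partial_l$ and $\D=(D_1,\dots,D_d)$. Functions in $H_0^1(\cO)$ are
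extended by zero to $\R^d$.

\section*{\S 1. Statement of the problem. Results}

\head{1.1. The class of operators.}
Fix a lattice $\Gamma\subset\R^d$ with elementary cell $\Omega$, and put
$r=\sup_{\z\in\Omega}|\z|$. For a $\Gamma$-periodic function $p$, set
$$
p^\eps(\x)=p(\x/\eps),\qquad \M[p]=|\Omega|^{-1}\int_\Omega p(\z)\,d\z .
$$
Let $g$ be a measurable $\Gamma$-periodic function whose values are Hermitian positive
definite $(m\times m)$-matrices, with $g,g^{-1}\in L_\infty$. Let
$b(\D)=\sum_{l=1}^d b_lD_l$, where the $b_l$ are constant complex $(m\times n)$-matrices,
$m\ge n$, and
$$
\alpha_0|\boldsymbol{\xi}|^2\mathbf{1}_n\le b(\boldsymbol{\xi})^*b(\boldsymbol{\xi})
\le\alpha_1|\boldsymbol{\xi}|^2\mathbf{1}_n,\qquad \boldsymbol{\xi}\in\R^d,
\eqno(1.1)
$$
with $0<\alpha_0\le\alpha_1<\infty$. Let $\cO\subset\R^d$ be a bounded domain of class $C^2$.
For $\bq\in L_2(\cO;\C^m)$ we use the weighted norm
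$\|\bq\|_\eps=(g^\eps\bq,\bq)^{1/2}$. By (1.1) and the Plancherel theorem,
$$
\|b(\D)\bv\|_\eps^2\ge\alpha_0\|g^{-1}\|_{L_\infty}^{-1}\|\D\bv\|^2,
\qquad \bv\in H_0^1(\cO;\C^n).
\eqno(1.2)
$$
The closed form $\|b(\D)\bv\|_\eps^2$ on $H_0^1(\cO;\C^n)$ defines a positive definite
selfadjoint operator $\cA_{D,\eps}$ in $L_2(\cO;\C^n)$. Thus
$\bu_\eps=\cA_{D,\eps}^{-1}\F\in H_0^1(\cO;\C^n)$ is characterized by
$$
(g^\eps b(\D)\bu_\eps,b(\D)\bv)=(\F,\bv),\qquad \bv\in H_0^1(\cO;\C^n).
\eqno(1.3)
$$

\head{1.2. The effective operator.}
Let $\Lambda\in H^1_{\rm loc}(\R^d)$ be the periodic $(n\times m)$-matrix-valued weak
solution of the cell problem
$$
b(\D)^*g\,(\mathbf{1}_m+b(\D)\Lambda)=0,\qquad \M[\Lambda]=0 .
\eqno(1.4)
$$
Put
$$
Y=\mathbf{1}_m+b(\D)\Lambda,\qquad g^0=\M[gY].
$$
The matrix $g^0$ is Hermitian and positive definite (see Subsection 2.1). The effective
operator $\cA_D^0$ is defined like $\cA_{D,\eps}$, with $g^0$ in place of $g^\eps$. We write
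$\bu_0=(\cA_D^0)^{-1}\F$.

\head{1.3. The main result.}
From now on, $C$ denotes various constants depending only on $m$, $d$, $\alpha_0$,
$\alpha_1$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$, the lattice $\Gamma$, and the
domain $\cO$.

\head{Theorem 1.1.} \textit{Under the assumptions of Subsection} 1.1, \textit{for all}
$0<\eps\le1$,
$$
\|\cA_{D,\eps}^{-1}-(\cA_D^0)^{-1}\|_{L_2(\cO;\C^n)\to L_2(\cO;\C^n)}\le C\eps .
$$
\textit{Equivalently,} $\|\bu_\eps-\bu_0\|\le C\eps\|\F\|$ \textit{for every}
$\F\in L_2(\cO;\C^n)$.

\smallskip
This is [Su, Theorem 1.1], where it is stated for $\eps\le\eps_0$ with a certain
$\eps_0<1$.

\section*{\S 2. Auxiliary statements}

\head{2.1. The cell problem.}
Testing (1.4) with the columns of $\Lambda$ gives $\M[(b(\D)\Lambda)^*gY]=0$. Hence
$$
g^0=\M[Y^*gY],\qquad \M[g]=g^0+\M[(b(\D)\Lambda)^*g\,b(\D)\Lambda].
\eqno(2.1)
$$
The first identity and $\M[Y]=\mathbf{1}_m$ bound $g^0$ from below. The second bounds $g^0$
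and $\|b(\D)\Lambda\|_{L_2(\Omega)}$ from above. Expanding $\Lambda$ in a Fourier series and
using (1.1), we obtain
$$
\|g^{-1}\|_{L_\infty}^{-1}\mathbf{1}_m\le g^0\le\|g\|_{L_\infty}\mathbf{1}_m,
\qquad \|\Lambda\|_{H^1(\Omega)}\le C .
\eqno(2.2)
$$
Periodizing a compactly supported test function shows that $b(\D)^*(gY)=0$ also holds in the
sense of distributions on $\R^d$.

\head{2.2. The homogenized problem.}
By (1.1) and (2.2), the constant coefficient operator $b(\D)^*g^0b(\D)$ is strongly elliptic.
Since $\partial\cO\in C^2$, the classical regularity theorem for such systems
[McL, Chapter 4] gives
$$
\bu_0\in H^2(\cO;\C^n),\qquad \|\bu_0\|_{H^2(\cO)}\le C\|\F\| .
\eqno(2.3)
$$

\head{2.3. Steklov smoothing.}
For $\f\in L_2(\R^d)$, let
$$
(S_\eps\f)(\x)=|\Omega|^{-1}\int_\Omega\f(\x-\eps\z)\,d\z .
$$
This is a convolution of two $L_2$ functions, so it is continuous. If $\f\in H^1(\R^d)$, then
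$D_lS_\eps\f=S_\eps D_l\f$, and therefore $S_\eps\f\in C^1(\R^d)$.

\head{Lemma 2.1.} \textit{Let} $p$ \textit{be a periodic scalar or matrix-valued function
with} $p\in L_2(\Omega)$. \textit{Let} $\f\in L_2(\R^d)$ \textit{and} $\bv\in H^1(\R^d)$.
\textit{For a measurable set} $G\subset\R^d$ \textit{put}
$G'=\{\x:\dist(\x,G)\le r\eps\}$. \textit{Then}
$$
\int_G|p^\eps S_\eps\f|^2\,d\x\le\int_{G'}\langle\M[p^*p]\f,\f\rangle\,d\x,
\eqno(2.4)
$$
$$
\|S_\eps\bv-\bv\|_{L_2(\R^d)}\le r\eps\|\D\bv\|_{L_2(\R^d)},
\eqno(2.5)
$$
$$
\bigl|(p^\eps S_\eps\f-\M[p]\f,\bv)_{L_2(\R^d)}\bigr|
\le r\eps\,\M[|p|^2]^{1/2}\|\f\|_{L_2(\R^d)}\|\D\bv\|_{L_2(\R^d)} .
\eqno(2.6)
$$

\head{Proof.}
By Jensen's inequality and the substitution $\x\mapsto\x+\eps\z$, the left side of (2.4) is
at most
$$
|\Omega|^{-1}\int_{G'}\int_\Omega|p(\x/\eps+\z)\f(\x)|^2\,d\z\,d\x .
$$
By periodicity, this equals the right side. Estimate (2.5) follows by averaging the inequality
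$\|\bv(\cdot\pm\eps\z)-\bv\|_{L_2(\R^d)}\le r\eps\|\D\bv\|_{L_2(\R^d)}$ over $\z\in\Omega$.
The same substitution turns the inner product in (2.6) into
$$
|\Omega|^{-1}\int_{\R^d}\int_\Omega
\bigl\langle p(\x/\eps+\z)\f(\x),\,\bv(\x+\eps\z)-\bv(\x)\bigr\rangle\,d\z\,d\x .
$$
Now apply the Cauchy--Schwarz inequality in $(\x,\z)$ and the translation inequality just
used. $\ \bullet$

\head{2.4. The boundary strip.}
Let $\Sigma_\delta=\{\x\in\R^d:\dist(\x,\partial\cO)\le\delta\}$.

\head{Lemma 2.2.} \textit{For all} $\delta>0$ \textit{and} $\f\in H^1(\R^d)$,
$$
\int_{\Sigma_\delta}|\f|^2\,d\x\le C\delta\|\f\|_{H^1(\R^d)}^2 .
$$

\head{Proof.}
The boundary lies in a finite union of graphs $x_d=\psi(\x')$, each written in its own
orthogonal coordinates, with $\psi$ an $L$-Lipschitz function on $\R^{d-1}$. The
$\delta$-neighborhood of such a graph lies in the set $|x_d-\psi(\x')|\le(1+L)\delta$.
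Integrate over this set the inequality
$|\f(\x',x_d)|^2\le\int_\R(|\f|^2+|\partial_d\f|^2)(\x',t)\,dt$, and sum over the graphs.
$\ \bullet$

\section*{\S 3. Proof of Theorem 1.1}

\head{3.1. Reduction to the energies.}
Let $\|\F\|=1$ and $0<\eps\le1$. Put
$$
E_\eps=(\F,\bu_\eps)=\|b(\D)\bu_\eps\|_\eps^2,\qquad
E_0=(\F,\bu_0)=(g^0b(\D)\bu_0,b(\D)\bu_0).
$$
The norm of a bounded selfadjoint operator is the supremum of the modulus of its quadratic
form on the unit sphere. So it suffices to prove that
$$
|E_\eps-E_0|\le C\eps .
\eqno(3.1)
$$
By (1.2) and the Friedrichs inequality, $\|\D\bu_\eps\|\le C$. By (2.3), $E_0\le C$, and
$b(\D)\bu_0$ has an extension $\bh$ to $\R^d$ with $\|\bh\|_{H^1(\R^d)}\le C$.

Our trial field is
$$
\bq=Y^\eps S_\eps\bh .
$$
Apply (2.4) with $G=\cO$ and $p=g^{1/2}Y$. By (2.1), $\M[p^*p]$ is exactly $g^0$. Hence, by
Lemma 2.2,
$$
\|\bq\|_\eps^2\le\int_{\cO\cup\Sigma_{r\eps}}\langle g^0\bh,\bh\rangle\,d\x\le E_0+C\eps .
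\eqno(3.2)
$$

\head{3.2. Step 1. The upper bound.}
Since $b(\D)^*(gY)=0$ and $S_\eps\bh\in C^1$, the product rule gives
$$
b(\D)^*(g^\eps\bq)=\sum_{l=1}^d(b_l^*gY)^\eps S_\eps D_l\bh .
$$
Replacing $(b_l^*gY)^\eps S_\eps$ here by the mean value $b_l^*g^0$, we get
$b(\D)^*g^0\bh$, which equals $\F$ in $\cO$. Therefore (2.6), with $p=b_l^*gY$,
$\f=D_l\bh$, and $\bv=\bu_\eps$ extended by zero, yields
$$
|(g^\eps\bq,b(\D)\bu_\eps)-E_\eps|=|(b(\D)^*(g^\eps\bq)-\F,\bu_\eps)|\le C\eps .
$$
Together with (3.2), this implies
$$
\begin{aligned}
0\le\|b(\D)\bu_\eps-\bq\|_\eps^2
&=E_\eps-2\operatorname{Re}(g^\eps\bq,b(\D)\bu_\eps)+\|\bq\|_\eps^2\\
&\le E_0-E_\eps+C\eps .
\end{aligned}
\eqno(3.3)
$$

\head{3.3. Step 2. The lower bound.}
Let $\theta(\x)=\min\{1,\eps^{-1}\dist(\x,\partial\cO)\}$. This function vanishes on
$\partial\cO$, equals $1$ outside $\Sigma_\eps$, and satisfies $\eps|\nabla\theta|\le1$. Our
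trial function is
$$
\bw=\bu_0+\eps\theta\Lambda^\eps S_\eps\bh\in H_0^1(\cO;\C^n).
$$
By (2.2) and (2.4), $\|\bw-\bu_0\|\le C\eps$, so $|(\F,\bw)-E_0|\le C\eps$. In $\cO$ we have
$b(\D)\bw=\bq+\brho_1+\brho_2$, where
$$
\begin{aligned}
\brho_1&=(\theta-1)(b(\D)\Lambda)^\eps S_\eps\bh
+\eps\sum_{l=1}^d(D_l\theta)\,b_l\Lambda^\eps S_\eps\bh,\\
\brho_2&=\bh-S_\eps\bh+\eps\theta\sum_{l=1}^db_l\Lambda^\eps S_\eps D_l\bh .
\end{aligned}
$$
By (2.4) and (2.5), $\|\brho_2\|_\eps\le C\eps$. The term $\brho_1$ vanishes outside
$\Sigma_\eps$, and $|\bq+\brho_1|\le Cp^\eps|S_\eps\bh|$ with
$p=1+|\Lambda|+|b(\D)\Lambda|$. We split the integral over $\cO$ into the parts outside and
inside $\Sigma_\eps$, and apply (2.4) with $G=\Sigma_\eps$ to the second part. By (3.2) and
Lemma 2.2,
$$
\|\bq+\brho_1\|_\eps^2\le\|\bq\|_\eps^2+C\int_{\Sigma_{(1+r)\eps}}|\bh|^2\,d\x
\le E_0+C\eps .
$$
Since $E_0\le C$, it follows that
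$$
\|b(\D)\bw\|_\eps^2\le\bigl((E_0+C\eps)^{1/2}+C\eps\bigr)^2\le E_0+C\eps .
$$
Using (1.3) with $\bv=\bw$, we conclude that
$$
\begin{aligned}
0\le\|b(\D)(\bu_\eps-\bw)\|_\eps^2
&=E_\eps-2\operatorname{Re}(\F,\bw)+\|b(\D)\bw\|_\eps^2\\
&\le E_\eps-E_0+C\eps .
\end{aligned}
\eqno(3.4)
$$
Inequalities (3.3) and (3.4) give (3.1), and Theorem 1.1 is proved. $\ \bullet$

\head{3.4. Remarks.}
1) When (3.3) and (3.4) are added, the energies cancel. By (1.2) and the Friedrichs
inequality, this gives the known approximations of the solution in $H^1$ and of the flux:
$$
\|\bu_\eps-\bw\|_{H^1(\cO)}+\|g^\eps b(\D)\bu_\eps-g^\eps\bq\|\le C\eps^{1/2}\|\F\| .
$$

2) Smoothness of $\partial\cO$ beyond the Lipschitz condition enters only through (2.3). So
the proof applies to every bounded Lipschitz domain in which (2.3) holds, with $C$ depending
also on the constant there.

3) Selfadjointness is used throughout, and the Dirichlet condition is used in Step~1. We make
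no claim about non-selfadjoint operators or other boundary conditions, which are covered by
the duality methods of [ShZ] and [Se].

\begin{thebibliography}{ZhPas}

\bibitem[ASm]{ASm} S.~N.~Armstrong, C.~K.~Smart, \textit{Quantitative stochastic
homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{49} (2016), 423--481.

\bibitem[BSu]{BSu} M.~Sh.~Birman, T.~A.~Suslina, \textit{Second order periodic differential
operators. Threshold properties and homogenization}, St. Petersburg Math. J. \textbf{15}
(2004), 639--714.

\bibitem[Gr]{Gr} G.~Griso, \textit{Interior error estimate for periodic homogenization},
Anal. Appl. \textbf{4} (2006), 61--79; arXiv:1109.1908.

\bibitem[KLS]{KLS} C.~E.~Kenig, F.~Lin, Z.~Shen, \textit{Convergence rates in $L^2$ for
elliptic homogenization problems}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 1009--1036.

\bibitem[McL]{McL} W.~McLean, \textit{Strongly elliptic systems and boundary integral
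equations}, Cambridge Univ. Press, 2000.

\bibitem[PSu]{PSu} M.~A.~Pakhnin, T.~A.~Suslina, \textit{Operator error estimates for
homogenization of the elliptic Dirichlet problem in a bounded domain}, St. Petersburg Math.
J. \textbf{24} (2013), 949--976.

\bibitem[Pas]{Pas} S.~E.~Pastukhova, \textit{On resolvent approximations of elliptic
differential operators with periodic coefficients}, arXiv:2001.01701.

\bibitem[PrSy]{PrSy} W.~Prager, J.~L.~Synge, \textit{Approximations in elasticity based on
the concept of function space}, Quart. Appl. Math. \textbf{5} (1947), 241--269.

\bibitem[RSS]{RSS} S.~Repin, T.~Samrowski, S.~Sauter, \textit{Estimates of the modeling error
generated by homogenization of an elliptic boundary value problem}, J. Numer. Math.
\textbf{24} (2016), 1--15.

\bibitem[Se]{Se} N.~N.~Senik, \textit{Homogenization for locally periodic elliptic problems
on a domain}, arXiv:2006.05856.

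\bibitem[Sh]{Sh} Z.~Shen, \textit{Lectures on periodic homogenization of elliptic systems},
arXiv:1710.11257.

\bibitem[ShZ]{ShZ} Z.~Shen, J.~Zhuge, \textit{Convergence rates in periodic homogenization of
systems of elasticity}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1187--1202;
arXiv:1512.00823.

\bibitem[Su]{Su} T.~A.~Suslina, \textit{Homogenization of the elliptic Dirichlet problem:
operator error estimates in $L_2$}, arXiv:1201.2286.

\bibitem[ZhKO]{ZhKO} V.~V.~Zhikov, S.~M.~Kozlov, O.~A.~Oleinik, \textit{Homogenization of
differential operators and integral functionals}, Springer, Berlin, 1994.

\bibitem[ZhPas]{ZhPas} V.~V.~Zhikov, S.~E.~Pastukhova, \textit{On operator estimates for some
problems in homogenization theory}, Russ. J. Math. Phys. \textbf{12} (2005), 515--524.

\end{thebibliography}

\end{document}
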